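# A short proof of the weighted conformal Korn inequality on John domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** López-García proved Korn's inequality for the trace-free symmetric gradient on bounded John domains in $\mathbb R^n$, $n\ge3$, with any nonnegative power of the distance to the boundary as weight. We give a short direct proof. We subtract a singular integral from the gradient to make it harmonic, and apply Taylor's formula along a John curve. This gives an unweighted inequality between superlevel sets of the distance function, and integrating over the level produces the weights. The proof uses no Korn inequality on cubes, no Poincaré inequality, and no covering or chain of cubes.

## 1. Introduction

For a vector field $v$ on an open subset of $\mathbb R^n$ put
$$\varepsilon(v)=\tfrac12\,(Dv+Dv^T),\qquad l(v)=\varepsilon(v)-\tfrac1n(\operatorname{div}v)\,I .$$
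For a bounded domain $\Omega$ put
$$\rho(x)=\operatorname{dist}(x,\partial\Omega),\qquad \Omega_t=\{x\in\Omega:\rho(x)>t\}.$$
We call $\Omega$ a *John domain* with constant $J\geq 1$ and center $x_0\in\Omega$ if for every $x\in\Omega$ there is a curve $\gamma:[0,L]\to\Omega$, parametrized by arc length, with
$$\gamma(0)=x,\qquad \gamma(L)=x_0,\qquad s\le J\rho(\gamma(s))\quad\text{for }0\le s\le L .$$

**Theorem.** *Let $n\ge3$ and $1<p<\infty$. Let $\Omega\subset\mathbb R^n$ be a bounded John domain with constant $J$, and put $K=2J+2$. For every $v\in W^{1,p}_{\rm loc}(\Omega;\mathbb R^n)$ there is a polynomial vector field $w$ of degree at most two, with $l(w)=0$, such that*
$$\|Dv-Dw\|_{L^p(\Omega_{Kt})}\le CK^{n+2}\,\|l(v)\|_{L^p(\Omega_t)}\qquad\text{for all }t\ge0, \tag{1}$$
*and*
$$\Big(\int_\Omega|Dv-Dw|^p\rho^{p\beta}\,dx\Big)^{1/p}\le CK^{n+2+\beta}\Big(\int_\Omega|l(v)|^p\rho^{p\beta}\,dx\Big)^{1/p}\qquad\text{for all }\beta\ge0. \tag{2}$$
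*The constant $C$ depends only on $n$ and $p$.*

The weighted Sobolev space $W^{1,p}(\Omega,\mathbb R^n,\rho^\beta)$ is contained in $W^{1,p}_{\rm loc}(\Omega;\mathbb R^n)$. So (2) contains the main theorem of López-García [13, Theorem 1.1], for the full range of $n$, $p$, $\beta$ and $\Omega$.

### Previous results and proofs

For $\beta=0$, the inequality was proved by Reshetnyak [15] on domains star-shaped with respect to a ball, using an integral representation and singular integrals. Dain [6] treated $p=2$ on Lipschitz domains. The classical Korn inequality, with $\varepsilon$ in place of $l$, was proved on John domains in [2, 8], and with distance weights in [14]. For $l$ on John domains I know of three routes.

1. **Decomposition on a tree.** López-García [13] starts from Reshetnyak's inequality on cubes. He arranges the Whitney cubes in a tree adapted to the John condition and uses a weighted bound for a Hardy operator on this tree, both taken from [14]. He then decomposes a dense class of dual functions into local pieces orthogonal to the gradients of the fields in $\ker l$.

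2. **General operators.** Diening and Gmeineder [7] prove Korn inequalities on John domains for all $\mathbb C$-elliptic operators, including $l$, with Muckenhoupt $A_p$ weights. They use a representation formula and a generalization of the decomposition in [8]. Even for a ball, $\rho^{p\beta}$ is not an $A_p$ weight when $\beta\ge1-1/p$.

3. **Chains.** One can insert Reshetnyak's inequality on cubes into the Boman chain argument [3, 4, 11]. Zhang [18] recently used this scheme for the nonlinear counterpart of the problem. It is the shortest route I know with existing tools. Besides the inequality on cubes, it needs a Whitney covering, the construction of Boman chains, a comparison of polynomials along each chain, and Bojarski's lemma on dilated cubes.

### What is new

The contribution is the proof. The routes above first establish a local inequality and then globalize it. Here there is a single argument, carried out directly on $\Omega$, and the inequality on cubes is a special case of its conclusion. The explicit description of $\ker l$ is not needed either.

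The new organizing step is (1), in which one field $w$ serves for every level $t$. It allows us to use a different harmonic splitting of $Dv$ for each $t$, so no weighted estimate for any operator is required. I have not found (1) in the literature. The proof also gives a constant that depends explicitly on $J$ and $\beta$, and it gives more general weights (Section 3).

The individual devices are known.

- The identity in Step 1 is the classical computation behind the infinitesimal Liouville theorem; compare [6].
- Splitting off a harmonic part is the idea of Kondratiev and Oleinik [12] for $\varepsilon$. See also [1], and Conti's recent account [5] for Lipschitz domains, where the splitting is followed by an estimate on cubes, a Whitney covering and a weighted Poincaré inequality.
- Integration along John curves, followed by duality with the maximal function, was used for Poincaré inequalities by Drelichman and Durán [9]. Step 5 is the continuous form of Bojarski's lemma [3].
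- Dyda and Kassmann [10] obtained weighted Poincaré inequalities on balls by integrating unweighted ones over level sets.

### Results used

We use Weyl's lemma, the mean value property of harmonic functions, and two textbook estimates on the whole space [16, Chapters I–III]. Both hold for $1<p<\infty$, with $C=C(n,p)$.

**(CZ)** For $f\in L^p(\mathbb R^n)$ and $1\le j,k\le n$ there is $u\in L^p(\mathbb R^n)$ with $\Delta u=\partial_j\partial_kf$ in distributions and $\|u\|_p\le C\|f\|_p$. One takes $u=-R_jR_kf$, where the $R_j$ are the Riesz transforms.

**(HL)** The centered Hardy–Littlewood maximal function satisfies $\|Mf\|_p\le C\|f\|_p$.

For $p=2$, (CZ) follows from Plancherel's theorem. The earlier proofs also rely on tools of this kind: singular integrals enter through the local inequality, and the maximal theorem or a discrete analogue enters through the globalization.

## 2. Proof of the theorem

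The letter $C$ denotes constants depending only on $n$ and $p$. Balls $B(z,r)$ are closed, and $B=B(0,1)$. The statement is invariant under translations and dilations, so we assume
$$x_0=0,\qquad \rho(0)=2 .$$
Fix a smooth radial function $\varphi$, supported in the interior of $B$, with $\int\varphi=1$. Put $\varphi_r=r^{-n}\varphi(\cdot/r)$ and $E=l(v)$.

### Step 1. Third derivatives of $v$ are combinations of second derivatives of $E$

Write $\varepsilon=\varepsilon(v)=E+\sigma I$, where $\sigma=\frac1n\operatorname{div}v$. In the sense of distributions,
$$\partial_j\partial_kv_i=\partial_j\varepsilon_{ik}+\partial_k\varepsilon_{ij}-\partial_i\varepsilon_{jk}. \tag{3}$$
Setting $k=j$ and summing gives $\Delta v=2\operatorname{div}E-(n-2)\nabla\sigma$. The divergence and the symmetric gradient of this equation give, respectively,
$$(n-1)\Delta\sigma=\operatorname{div}\operatorname{div}E,\qquad (n-2)D^2\sigma=2\,\varepsilon(\operatorname{div}E)-\Delta E-(\Delta\sigma)I .$$
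Since $n\ge3$, every second derivative of $\sigma$, and hence of $\varepsilon$, is a linear combination of second derivatives of $E$. Differentiating (3) once, we obtain
$$D^2(Dv)=\mathcal AE\quad\text{in }\Omega, \tag{4}$$
where $\mathcal A$ is a homogeneous second-order operator with constant coefficients that depend only on $n$.

### Step 2. Choice of $w$

Let $\mathcal P$ be the space of polynomial vector fields of degree at most two. Let $q\in\mathcal P$ be the second-order Taylor polynomial of $\varphi*v$ at $0$. Then $l(q)$ is the first-order Taylor polynomial of $\varphi*E$ at $0$, so its coefficients are bounded by $C\int_B|E|$.

Since $\mathcal P$ is finite-dimensional, the map $l:\mathcal P\to l(\mathcal P)$ has a bounded linear right inverse. So there is $\tilde q\in\mathcal P$ with $l(\tilde q)=l(q)$ whose coefficients are bounded by $C\int_B|E|$. Put $w=q-\tilde q$. Then $l(w)=0$.

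As $Dw$ is affine and $\varphi$ is radial, $\varphi*Dw=Dw$. Hence the first-order Taylor polynomial of $\varphi*D(v-w)$ at $0$ is $D\tilde q$. We replace $v$ by $v-w$, which does not change $E$. It now remains to estimate $Dv$, knowing that
$$|(\varphi*Dv)(0)|+|D(\varphi*Dv)(0)|\le C\int_B|E| . \tag{5}$$

### Step 3. The harmonic part of $Dv$

Fix $t>0$. The closure of $\Omega_t$ is a compact subset of $\Omega$, so $E\mathbf 1_{\Omega_t}\in L^p(\mathbb R^n)$. By (4), each entry of $\Delta(Dv)$ is a fixed linear combination of terms $\partial_j\partial_kE_{ab}$. Applying (CZ) to the functions $E_{ab}\mathbf 1_{\Omega_t}$, we get a matrix field $U$ with
$$\Delta U=\Delta(Dv)\ \text{ in }\Omega_t,\qquad \|U\|_p\le C\|E\|_{L^p(\Omega_t)} .$$
By Weyl's lemma, $H=Dv-U$ is harmonic in $\Omega_t$, after a change on a null set. Put $g=(|E|+|U|)\mathbf 1_{\Omega_t}$, so that
$$\|g\|_p\le C\|E\|_{L^p(\Omega_t)}. \tag{6}$$

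Let $B(z,r)\subset\Omega_t$. The mean value property and (4) give
$$D^2H(z)=(\varphi_r*D^2H)(z)=\big(\varphi_r*(\mathcal AE-D^2U)\big)(z).$$
Moving the two derivatives onto $\varphi_r$, we find
$$|D^2H(z)|\le C\,r^{-n-2}\int_{B(z,r)}g . \tag{7}$$

### Step 4. Taylor's formula along a John curve

We claim that for every $x\in\Omega_{Kt}$,
$$|H(x)|\le CK^2\,Sg(x),\qquad\text{where}\quad Sg(x)=\int_{\{y\in\Omega:\ |x-y|\le K\rho(y)\}}\frac{g(y)}{\rho(y)^n}\,dy . \tag{8}$$

Let $\gamma:[0,L]\to\Omega$ be a John curve from $x$ to $0$. Put $r_s=\frac12\rho(\gamma(s))$ and $B_s=B(\gamma(s),r_s)\subset\Omega$. Note that $B_L=B$. Since $\rho$ is $1$-Lipschitz, $s\le 2Jr_s$ and $|x-\gamma(s)|\le s$, every $y\in B_s$ satisfies
$$r_s\le\rho(y)\le3r_s,\qquad s\le2J\rho(y),\qquad |x-y|\le s+r_s\le(2J+1)\rho(y). \tag{9}$$
In particular $Kt<\rho(x)\le\rho(y)+|x-y|\le K\rho(y)$. Thus $B_s\subset\Omega_t$, and (7) applies to every $B_s$.

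Consider the Lipschitz function
$$T(s)=H(\gamma(s))+DH(\gamma(s))\,[x-\gamma(s)],\qquad 0\le s\le L .$$
We have $T(0)=H(x)$, and $T'(s)=D^2H(\gamma(s))\,[\gamma'(s),\,x-\gamma(s)]$ for almost every $s$. Therefore
$$|H(x)|\le|T(L)|+\int_0^Ls\,|D^2H(\gamma(s))|\,ds .$$
By (7), (9) and Tonelli's theorem, the integral is at most
$$C\int_0^Ls\int_{B_s}\frac{g(y)}{\rho(y)^{n+2}}\,dy\,ds\;\le\;C\int_{\{y\in\Omega:\ |x-y|\le K\rho(y)\}}\frac{g(y)}{\rho(y)^{n+2}}\Big(\int_0^{K\rho(y)}s\,ds\Big)dy\;\le\;CK^2Sg(x).$$

It remains to bound $T(L)=H(0)+DH(0)[x]$. Near $0$ we have $H=\varphi*H=\varphi*Dv-\varphi*U$, so (5) gives $|H(0)|+|DH(0)|\le C\int_Bg$. Also $|x|\le L\le2J$, and (9) with $s=L$ gives $\int_Bg\le3^nSg(x)$. Hence $|T(L)|\le CK\,Sg(x)$, and (8) follows.

### Step 5. Proof of (1)

Let $p'=p/(p-1)$ and $0\le f\in L^{p'}(\mathbb R^n)$. By Tonelli's theorem, Hölder's inequality and (HL),
$$\int_{\mathbb R^n}f\,Sg\,dx=\int_\Omega\frac{g(y)}{\rho(y)^n}\int_{B(y,K\rho(y))}f(x)\,dx\,dy\le CK^n\int_\Omega g\,Mf\,dy\le CK^n\|g\|_p\|f\|_{p'} .$$
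So $\|Sg\|_p\le CK^n\|g\|_p$. By (8),
$$|Dv|\le|U|+|H|\le g+CK^2Sg\qquad\text{almost everywhere in }\Omega_{Kt}.$$
Together with (6), this proves (1) for $t>0$. The field $w$ was chosen before $t$, so the case $t=0$ follows by monotone convergence.

### Step 6. Proof of (2)

For $\beta=0$, (2) is (1) with $t=0$. Now let $a=p\beta>0$. For measurable $F\ge0$ and $\lambda>0$, Tonelli's theorem gives
$$\int_0^\infty a\,t^{a-1}\int_{\Omega_{\lambda t}}F\,dx\,dt=\lambda^{-a}\int_\Omega F\rho^a\,dx .$$
Raise (1) to the power $p$, multiply by $a\,t^{a-1}$, and integrate over $t>0$. Using this identity with $\lambda=K$ on the left and $\lambda=1$ on the right, we obtain (2). $\qquad\blacksquare$

## 3. Further consequences

Nothing in this section is needed for the theorem. The first consequence combines distance weights, as in [13], with Muckenhoupt weights, as in [7].

**Corollary.** *Let $n,p,\Omega,K,v,w$ be as in the theorem. Let $\omega\in A_p(\mathbb R^n)$, and let $\Phi:(0,\infty)\to[0,\infty)$ be nondecreasing and left-continuous. Then*
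$$\int_\Omega|Dv-Dw|^p\,\Phi(\rho/K)\,\omega\,dx\le C\,K^{p(n+2)}\int_\Omega|l(v)|^p\,\Phi(\rho)\,\omega\,dx ,$$
*where $C$ depends only on $n$, $p$ and the $A_p$ constant of $\omega$.*

*Proof.* For $\omega\in A_p$, the Riesz transforms are bounded on $L^p(\omega)$, and $M$ is bounded on the dual space $L^{p'}(\omega^{1-p'})$. The bounds depend only on $n$, $p$ and the $A_p$ constant [17, Chapter V]. Hence (6) and the bound for $S$ in Step 5 hold in $L^p(\omega)$. The pointwise estimate (8) is unchanged. So (1) holds with the measure $\omega\,dx$ on both sides.

Write $\Phi(r)=\mu([0,r))$ with a locally finite Borel measure $\mu$ on $[0,\infty)$. Integrating the $p$-th power of this version of (1) against $d\mu(t)$ gives the claim. $\blacksquare$

**The classical Korn inequality.** The hypothesis $n\ge3$ was used only to divide by $n-2$ in Step 1. If $E=\varepsilon(v)$, then (4) follows directly from (3) for every $n\ge2$. Steps 2–6 apply word for word with $\varepsilon$ in place of $l$. This reproves Korn's inequality on John domains with the weights $\rho^{p\beta}$, $\beta\ge0$, which is due to López-García [14].

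**The change of level in (1) is necessary.** In general $\Omega_{Kt}$ cannot be replaced by $\Omega_t$. Let $\Omega$ consist of two disjoint balls joined by a thin tube, and choose $t$ so that $\Omega_t$ has two components at positive distance. Take a smooth $v$ with $v=0$ on one component and $v(x)=x$ on the other. Then $l(v)=0$ in $\Omega_t$, but no polynomial $w$ satisfies $Dw=Dv$ there.

## References

[1] G. Acosta, R. G. Durán, A. L. Lombardi, Weighted Poincaré and Korn inequalities for Hölder $\alpha$ domains, *Math. Methods Appl. Sci.* 29 (2006), 387–400.

[2] G. Acosta, R. G. Durán, M. A. Muschietti, Solutions of the divergence operator on John domains, *Adv. Math.* 206 (2006), 373–401.

[3] B. Bojarski, Remarks on Sobolev imbedding inequalities, in *Complex Analysis, Joensuu 1987*, Lecture Notes in Math. 1351, Springer, 1988, 52–68.

[4] S.-K. Chua, Weighted Sobolev inequalities on domains satisfying the chain condition, *Proc. Amer. Math. Soc.* 117 (1993), 449–457.

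[5] S. Conti, Lecture notes on geometric rigidity and Korn's inequality in elasticity, arXiv:2612.14730 (2026).

[6] S. Dain, Generalized Korn's inequality and conformal Killing vectors, *Calc. Var. Partial Differential Equations* 25 (2006), 535–540.

[7] L. Diening, F. Gmeineder, Sharp trace and Korn inequalities for differential operators, *Potential Anal.* 63 (2025), 169–222; arXiv:2105.09570.

[8] L. Diening, M. Růžička, K. Schumacher, A decomposition technique for John domains, *Ann. Acad. Sci. Fenn. Math.* 35 (2010), 87–114.

[9] I. Drelichman, R. G. Durán, Improved Poincaré inequalities with weights, *J. Math. Anal. Appl.* 347 (2008), 286–293; arXiv:0711.3399.

[10] B. Dyda, M. Kassmann, On weighted Poincaré inequalities, *Ann. Acad. Sci. Fenn. Math.* 38 (2013), 721–726.

[11] T. Iwaniec, C. A. Nolder, Hardy–Littlewood inequality for quasiregular mappings in certain domains in $\mathbb R^n$, *Ann. Acad. Sci. Fenn. Ser. A I Math.* 10 (1985), 267–282.

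[12] V. A. Kondratiev, O. A. Oleinik, On Korn's inequalities, *C. R. Acad. Sci. Paris Sér. I Math.* 308 (1989), 483–487.

[13] F. López-García, Weighted generalized Korn inequalities on John domains, *Math. Methods Appl. Sci.* 41 (2018); arXiv:1612.04449. Theorem numbers refer to the arXiv version.

[14] F. López-García, Weighted Korn inequalities on John domains, *Studia Math.* 241 (2018); arXiv:1612.04445.

[15] Yu. G. Reshetnyak, Estimates for certain differential operators with finite-dimensional kernel, *Siberian Math. J.* 11 (1970), 315–326.

[16] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[17] E. M. Stein, *Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals*, Princeton University Press, 1993.

[18] Y. R.-Y. Zhang, A sharp stability inequality of Liouville's theorem for quasiregular mappings on bounded domains, arXiv:2609.24041 (2026).
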